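\documentclass{amsart}
\usepackage{amssymb,mathrsfs,booktabs}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\FF}{{\mathscr F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the Kummer surfaces of bielliptic genus two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Picard lattice of the Kummer surface of every genus two curve with a non-hyperelliptic involution, in every characteristic other than two. For each of the five automorphism groups we list the lattices that occur, and we prove that they characterize these Kummer surfaces among K3 surfaces. For complex K3 surfaces of Picard number $20$ we also count the curves which give the same surface. The list for the Klein four-group has finitely many exceptions, most of them indexed by idoneal numbers.
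\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\neq2$, where $p=0$ is allowed. An involution of a genus two curve $C$ over $k$ is \emph{elliptic} if it is not the hyperelliptic one. If $C$ has an elliptic involution, then by \cite{Ig,CGLR} the group $\Aut(C)$ is one of
\[
V_4,\quad D_4,\quad D_6,\quad 2D_6,\quad \tilde S_4 .
\]
These groups have orders $4,8,12,24,48$ and contain $2,4,6,8,12$ elliptic involutions. The only exception is the curve $y^2=x^5-x$ for $p=5$, which has $20$ elliptic involutions. For $G$ one of the five groups, let $\FF_G$ be the family of curves with $\Aut(C)\cong G$. We write $\Km(JC)$ for the minimal resolution of $JC/\pm1$.

In their study of B\"uchi's K3 surface, Artebani, Laface and Testa \cite[Theorem~1]{ALT} computed $\Pic(\Km(JC))$ for a very general complex curve $C\in\FF_G$. They showed that this lattice embeds primitively in the Picard lattice of every other member of the family. This leaves undetermined the lattices at the points where the Picard number jumps. We find all of them, in all characteristics other than two, and we prove a converse.

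Write $f=[a,b,c]$ for a positive definite integral form $ax^2+bxy+cy^2$, not necessarily primitive. Let $D=b^2-4ac$ be its discriminant and $m=\gcd(a,b,c)$ its content. Root lattices are negative definite, and we put
\[
T_f=\begin{pmatrix}2a&b\\ b&2c\end{pmatrix},\qquad
\Lambda_f=U\oplus E_8^2\oplus T_f(-2),\qquad
L_n=\begin{pmatrix}2&0&1\\0&-2&-1\\1&-1&-2n\end{pmatrix}.
\]
Two lattices $\Lambda_f$, $\Lambda_g$ are isometric exactly when $f$ and $g$ lie in the same genus. For $p>0$, let $\Sigma_p$ be the Picard lattice of the supersingular K3 surface of Artin invariant one.

We call $f$ \emph{admissible} if $m$ is odd or $f$ primitively represents a multiple of $8$. A positive integer $n$ is \emph{idoneal} if the genus of $[1,0,n]$ consists of one class. We call $f$ \emph{exceptional} if it lies in the genus of one of the forms
\begin{gather*}
[1,0,n]\ \text{ with $n$ idoneal and } n\not\equiv3 \pmod 4,\\
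[1,0,3],\quad [2,1,2],\quad [2,2,3],\quad [1,1,c]\ \ (c=1,2,3,4,6,10),\\
2[1,1,2],\quad 2[2,1,2],\quad 3[1,0,1],\quad 3[1,1,c]\ \ (c=1,2,4).
\end{gather*}
Finally, let $\mathscr S$ be the set of the four classes $[1,1,1]$, $[1,0,1]$, $[1,0,2]$, $[1,0,3]$.

\begin{introthm}\label{main}
Let $G$ be one of the five groups and let $X$ be a K3 surface over $k$. Then $X\cong\Km(JC)$ for some $C\in\FF_G$ if and only if $\Pic(X)$ is isometric to a lattice listed for $G$ in Table~\ref{tab}.

All the listed lattices occur over $k$, subject to exactly two restrictions when $p>0$: those of rank $19$ occur if and only if $k\neq\overline\ff_p$, and $\Lambda_f$ occurs if and only if $\bigl(\frac Dp\bigr)=1$.
\end{introthm}

\begin{table}[h]
\begin{tabular}{l|c|l|l}
$G$ & rank & $\Pic(X)$ & conditions\\
\midrule
$V_4$ & 18 & $U(2)\oplus E_8\oplus D_7\oplus(-4)$ & \\
 & 19 & $E_8^2\oplus U(2)\oplus(-4n)$ & $n\geq5$ odd\\
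 & 19 & $E_8^2\oplus(4)\oplus(-4)\oplus(-4n)$ & $n\geq2$\\
 & 19 & $E_8^2\oplus L_n(2)$ & $n\geq1$\\
 & 20 & $\Lambda_f$ & $f$ admissible, not exceptional\\
 & 22 & $\Sigma_p$ & $p\geq17$\\
\midrule
$D_4$ & 19 & $E_8^2\oplus U(4)\oplus(-4)$ & \\
 & 20 & $\Lambda_f$ & $f=[1,0,n]$, $n\geq4$\\
 & 20 & $\Lambda_f$ & $f=2[2,1,n]$, $n\geq1$\\
 & 22 & $\Sigma_p$ & $p\geq13$\\
\midrule
$D_6$ & 19 & $E_8^2\oplus U(2)\oplus(-12)$ & \\
 & 20 & $\Lambda_f$ & $f$ represents $3$, $f\notin\mathscr S$\\
 & 22 & $\Sigma_p$ & $p\geq11$\\
\midrule
$2D_6$ & 20 & $\Lambda_{[1,0,3]}$ & \\
 & 22 & $\Sigma_p$ & $p\equiv2\pmod3$, $p>5$\\
\midrule
$\tilde S_4$ & 20 & $\Lambda_{[1,0,2]}$ & \\
 & 22 & $\Sigma_p$ & $p\equiv5,7\pmod8$, $p>5$
\end{tabular}
\medskip
\caption{All Picard lattices of the surfaces $\Km(JC)$, $C\in\FF_G$}\label{tab}
\end{table}

The first line of each block is the lattice found in \cite{ALT}. For a given curve, Proposition~\ref{NS} and Corollary~\ref{pic} compute $\Pic(X)$ from its two elliptic quotients and the way they are glued.

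The lines of rank $20$ come from an exact count. Let $X_f$ be the complex K3 surface with oriented transcendental lattice $T_f(2)$. Let $N_G(f)$ be the number of isomorphism classes of complex curves $C\in\FF_G$ with $\Km(JC)\cong X_f$. The count uses the following invariants, where forms are taken up to proper equivalence.
\begin{itemize}
\item $\gamma$ is the number of classes in the genus of $f$.
\item $r_j$ is the number of pairs $\pm x$ with $g(x)=j$, summed over the classes $g$ in the genus of $f$.
\item $M(f)=2^{\omega(m)+1}h'(D)/w$. Here $\omega(m)$ is the number of prime divisors of $m$, and $w\in\{2,4,6\}$ is the number of proper automorphs of $f$. Moreover $h'(D)$ is the class number $h(D)$ for $D<-4$, while $h'(-3)=\frac13$ and $h'(-4)=\frac12$.
\item $u=2$ if $f$ is in the genus of $[1,0,n]$ with $n\equiv0,3\pmod4$. We put $u=1$ if $f$ is in the genus of $[1,0,n]$ with $n\equiv1,2\pmod4$, or in the genus of some $2[2,1,n]$. Otherwise $u=0$.
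\item For $m$ odd, $\kappa$ is given by
\[
\begin{array}{c|cccccc}
D & 1\ (8) & 5\ (8) & 8,12\ (16) & 0\ (16) & 4\ (32) & 20\ (32)\\ \hline
\kappa & 1&3&2&3&5&7/3
\end{array}
\]
where the moduli are in brackets. For $m$ even, $\kappa=1$ if $D\equiv4\pmod{32}$. Otherwise $\kappa$ is the number of non-zero classes of $\zz^2/2\zz^2$ on which $f$ is divisible by $8$.
\end{itemize}
Note that $\kappa>0$ exactly when $f$ is admissible.

\begin{introthm}\label{count}
If $f\notin\mathscr S$, then $N_{2D_6}(f)=N_{\tilde S_4}(f)=0$ and
\[
N_{V_4}(f)=\frac{M(f)}{2\gamma}\,(\kappa\gamma-r_1-u-r_3),\qquad
N_{D_4}(f)=\frac{M(f)}{2\gamma}\,u,\qquad
N_{D_6}(f)=\frac{M(f)}{2\gamma}\,r_3 .
\]
For $f\in\mathscr S$ the only non-zero values are $N_{2D_6}([1,0,3])=N_{\tilde S_4}([1,0,2])=1$.
\end{introthm}

The closest later work concerns the refined Humbert invariant, a quadratic form on $\NS(JC)/\zz\theta$ introduced by Kani \cite{Ka1}. This form detects Jacobians and their automorphism groups, and Kani showed how to compute it for a split Jacobian \cite{Ka5}. Lemma~\ref{roots} and Proposition~\ref{NS} are versions of these results adapted to our case. In characteristic zero, K\i r \cite{Kir} lists the ternary forms which can be refined Humbert invariants for each group $G$. He proves that they all occur, except for one class of primitive forms attached to $V_4$, where he leaves the question open. Our lines of rank $20$ for $D_4$ and $D_6$ are the counterparts of his lists for these groups. Kani and K\i r \cite{KK} count the curves with a given ternary invariant, and the factor $2^{\omega(m)}h(D)$ appears in their formula as well.

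Here we fix the surface instead of the invariant. In general one surface carries polarizations with many different invariants, and we must decide whether one of them has exactly the group $G$. The products of isogenous CM elliptic curves which contain no genus two curve at all were found by Hayashida and Nishi \cite{HN} and Kani \cite{Ka4}. The lines of rank $22$ in Table~\ref{tab} are read off from Ibukiyama, Katsura and Oort \cite{IKO}.

In Section~\ref{s1} we compute the N\'eron--Severi lattice of a bielliptic Jacobian. Section~\ref{s2} treats complex multiplication: there we prove Theorem~\ref{count} and find the exceptional forms. In Section~\ref{s3} we pass to Kummer surfaces and prove Theorem~\ref{main}.

\section{Genus two curves}\label{s1}

\subsection{Polarizations and involutions}

\begin{lemma}\label{roots}
Let $A$ be an abelian surface and $\theta\in\NS(A)$ a principal polarization.
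\begin{enumerate}
\item The pair $(A,\theta)$ is the Jacobian of a genus two curve $C$ if and only if no $e\in\NS(A)$ has $e\cdot e=0$ and $e\cdot\theta=1$.
\item In this case the elliptic involutions of $C$ are in bijection with the classes $\delta\in\NS(A)$ such that $\delta\cdot\theta=0$ and $\delta\cdot\delta=-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weil's theorem, $(A,\theta)$ is either a Jacobian or a polarized product of elliptic curves. A product has a class $e$ as in (1). Conversely, such an $e$ is the class of an elliptic curve $E\subset A$ by \cite{Ka1}. If $\theta$ were the class of a genus two curve $C$, the map $C\to A/E$ would have degree one, which is impossible.

For (2), use $\theta$ to identify $\NS(A)$ with the group of Rosati-symmetric endomorphisms of $A$. Then $\theta$ is the identity, and every $x\in\NS(A)$ satisfies
\begin{equation}\label{quad}
x\circ x-(x\cdot\theta)\,x+\tfrac12(x\cdot x)=0 .
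\end{equation}
So a class $\delta$ as in (2) is a symmetric involution different from $\pm1$, and it therefore preserves $\theta$. Conversely, an involution $\delta\neq\pm1$ preserving $\theta$ is symmetric, and \eqref{quad} gives $\delta\cdot\theta=0$ and $\delta\cdot\delta=-2$. By the Torelli theorem $\Aut(C)=\Aut(A,\theta)$, with the hyperelliptic involution acting as $-1$.
\end{proof}

If $\theta\cdot\theta=2$, then one of $\pm\theta$ is a principal polarization. Since the number of elliptic involutions determines $G$, we obtain the following transfer principle.

\begin{corollary}\label{transfer}
Let $C'$ be a curve in $\FF_G$ over some algebraically closed field of characteristic different from two. If $A$ is an abelian surface over $k$ with $\NS(A)\cong\NS(JC')$, then $A\cong JC$ for a curve $C\in\FF_G$ over $k$. \qed
\end{corollary}

\subsection{The N\'eron--Severi lattice}

A \emph{triple} $t=(E_1,E_2,\psi)$ consists of two elliptic curves and an isomorphism $\psi\colon E_1[2]\to E_2[2]$. Let $A_t$ be the quotient of $E_1\times E_2$ by the graph of $\psi$. Twice the product polarization descends to a principal polarization $\theta$ of $A_t$, and $(1,-1)$ descends to an involution $\delta$.

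We recall the following facts from \cite{FK} and \cite[\S3]{HLP}. The pair $(A_t,\theta)$ is a Jacobian if and only if $\psi$ is not the restriction of an isomorphism $E_1\to E_2$. The isomorphism classes of such triples correspond bijectively to those of pairs $(C,\tau)$, where $\tau$ is an elliptic involution. The group $\Aut(t)\subset\Aut(E_1)\times\Aut(E_2)$ is then the centralizer of $\tau$ in $\Aut(C)$.

Put $H=\Hom(E_1,E_2)$ and $V=\Hom(E_1[2],E_2[2])\cong M_2(\ff_2)$. The determinant is a quadratic form on $V$, with bilinear form $B(x,y)=\det(x+y)-\det x-\det y$. Restriction $\varphi\mapsto\bar\varphi$ embeds $H/2H$ in $V$, and we call its image $\bar H$. We set
\[
\varepsilon(\varphi)=B(\bar\varphi,\psi)=\tr(\psi^{-1}\bar\varphi)\in\zz/2\zz .
\]
We give $\qq^2\oplus H_\qq$ the form for which $(a,b,\varphi)$ has square $2(ab-\deg\varphi)$.

\begin{proposition}\label{NS}
The lattice $\NS(A_t)$ is isometric to the union of the two sets
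\begin{align*}
N_0&=\{(a,b,\varphi): a,b\in\zz,\ \varphi\in H,\ a+b\equiv\varepsilon(\varphi)\bmod2\},\\
N_1&=\{(a,b,\tfrac\varphi2): a,b\in\tfrac12+\zz,\ \varphi\in H,\ \bar\varphi=\psi,\ a+b\equiv\tfrac{\deg\varphi+1}2\bmod2\}.
\end{align*}
Under this isometry $\theta=(1,1,0)$ and $\delta=(1,-1,0)$.
\end{proposition}

\begin{proof}
The symmetric elements of $\End(A_t)_\qq=\End(E_1\times E_2)_\qq$ are the matrices
\[
x=\begin{pmatrix}a&\hat\varphi\\ \varphi&b\end{pmatrix},\qquad a,b\in\qq,\quad \varphi\in H_\qq .
\]
Such an $x$ is a root of $Z^2-(a+b)Z+ab-\deg\varphi$. By \eqref{quad}, the intersection form is the stated one. The isogeny $E_1\times E_2\to A_t$ has degree four. Hence $x\in\End(A_t)$ if and only if $a,b\in\zz[\frac12]$, $\varphi\in H[\frac12]$, and $x$ preserves the $2$-adic Tate module of $A_t$.

Choose symplectic bases of the $2$-adic Tate modules of $E_1$ and $E_2$ in which $\psi$ is the identity. Then $\hat\varphi=\tr\varphi-\varphi$. The Tate module of $A_t$ consists of the pairs $(y,z)$ with $2y\in\zz_2^2$ and $y-z\in\zz_2^2$. It is generated by the vectors $(y,0)$ and $(\frac y2,\frac y2)$ with $y\in\zz_2^2$.

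The images of the vectors $(y,0)$ lie in this module if and only if
\[
2a\in\zz_2\quad\text{and}\quad \varphi-a\in M_2(\zz_2).
\]
Assume this, so that $a+\hat\varphi$ is integral. The images of the vectors $(\frac y2,\frac y2)$ then lie in the module if and only if the matrix
\[
a+\hat\varphi-\varphi-b=\tr\varphi-a-b-2(\varphi-a)
\]
is divisible by $2$, that is, $\tr\varphi\equiv a+b\pmod{2\zz_2}$.

For $a\in\zz$ these conditions define $N_0$. For $a\in\frac12+\zz$ they say that $2\varphi=1+2v$ with $v\in M_2(\zz_2)$, and that $a+b\equiv1+\tr v\pmod2$. Since $\deg(2\varphi)\equiv1+2\tr v\pmod4$, they define $N_1$.
\end{proof}

We call $\varphi\in H$ \emph{special} if it has one of the following types:
\begin{itemize}
\item[(P)] $\deg\varphi=1$ and $\bar\varphi=\psi$;
\item[(Q)] $\deg\varphi=1$, $\bar\varphi\neq\psi$ and $\varepsilon(\varphi)=0$;
\item[(R)] $\deg\varphi=3$ and $\bar\varphi=\psi$.
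\end{itemize}
In all three cases $\varepsilon(\varphi)=0$. An invertible $\bar\varphi\neq\psi$ has $\varepsilon(\varphi)=0$ exactly when $\psi^{-1}\bar\varphi$ has order two.

\begin{corollary}\label{inv}
The triple $t$ comes from a curve if and only if $H$ has no element of type {\rm(P)}. The curve then has $2+2q+4r$ elliptic involutions, where $q$ and $r$ are the numbers of pairs $\pm\varphi$ of types {\rm(Q)} and {\rm(R)}.
\end{corollary}

\begin{proof}
The first claim was recalled above. By Lemma~\ref{roots} we must count the vectors $(a,-a,\varphi)\in N_0\cup N_1$ with $a^2+\deg\varphi=1$. They are $\pm\delta$, the vectors $(0,0,\varphi)$ with $\varphi$ of type (Q), and the vectors $(\pm\frac12,\mp\frac12,\frac\varphi2)$ with $\varphi$ of type (R).
\end{proof}

\begin{proposition}\label{low}
Let $C\in\FF_G$. If $\NS(JC)$ has rank two, then $G=V_4$ and $\NS(JC)\cong(2)\oplus(-2)$. If it has rank three, then it is one of the following lattices:
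\begin{enumerate}
\item $U\oplus(-2n)$ with $n\geq3$ odd, where $G=D_6$ for $n=3$ and $G=V_4$ otherwise;
\item $(2)\oplus(-2)\oplus(-2n)$ with $n\geq1$, where $G=D_4$ for $n=1$ and $G=V_4$ otherwise;
\item $L_n$ with $n\geq1$, where $G=V_4$.
\end{enumerate}
Rank two occurs over every $k$. The lattices of rank three all occur if $k\neq\overline\ff_p$, and none of them occurs over $\overline\ff_p$.
\end{proposition}

\begin{proof}
If $H=0$, then $\NS(JC)=\zz\theta\oplus\zz\delta$ and $G=V_4$. Non-isogenous curves exist over every $k$. Suppose that $H=\zz\varphi$ with $\deg\varphi=n$. There are three cases.

(1) $\bar\varphi=\psi$, so that $n$ is odd. The lattice $N_0$ has index two both in $\zz^2\oplus H\cong U\oplus(-2n)$ and in $\NS(JC)$. Hence $\NS(JC)$ has determinant $2n$. The isotropic vector $(2,0,0)$ has product $1$ with any $(a,\frac12,\frac\varphi2)\in N_1$. So $U$ splits off and $\NS(JC)\cong U\oplus(-2n)$.

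(2) $\bar\varphi\neq\psi$ and $\varepsilon(\varphi)=0$. Then $\theta$, $\delta$, $(0,0,\varphi)$ is an orthogonal basis.

(3) $\varepsilon(\varphi)=1$. Then $\theta$, $\delta$, $(1,0,\varphi)$ is a basis with Gram matrix $L_n$.

Corollary~\ref{inv} excludes $n=1$ in case (1), and it gives $G$ in all cases. Since $\bar\varphi\neq0$, a suitable choice of $\psi$ realizes each of (2) and (3), and also (1) if $n$ is odd.

If $k\neq\overline\ff_p$, there is a curve $E_1$ with $\End(E_1)=\zz$. Compose a separable isogeny with cyclic kernel of order prime to $p$ with a power of Frobenius (omitted if $p=0$). This gives an isogeny $\varphi\colon E_1\to E_2$ of any prescribed degree $n$. It is divisible by no integer greater than one, so it generates $H$. Over $\overline\ff_p$ the rank of $H$ is never one.
\end{proof}

\section{Complex multiplication}\label{s2}

In this section $k=\cc$. By Shioda and Mitani \cite{SM}, for each form $f$ there is a unique abelian surface $A_f$ with oriented transcendental lattice $T_f$. These are all the abelian surfaces of Picard number four. We have $\NS(A_f)\cong U\oplus T_f(-1)$ and $\Km(A_f)=X_f$. Therefore $N_G(f)$ is the number of curves $C\in\FF_G$ with $JC\cong A_f$. We identify oriented even binary lattices with proper classes of forms.

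\subsection{A mass formula}

Give a pair $(E_1,E_2)$ the \emph{weight} $4/(|\Aut E_1|\,|\Aut E_2|)$, and a triple $t$ the weight $4/|\Aut t|$. By the orbit-stabilizer theorem, we may compute total weights of triples by giving each $\psi$ the weight of its pair. The triples coming from one curve $C\in\FF_G$ with $i$ elliptic involutions have total weight $4i/|G|$. This is
\begin{equation}\label{weights}
2,\quad2,\quad2,\quad\tfrac43,\quad1\qquad\text{for}\qquad G=V_4,\ D_4,\ D_6,\ 2D_6,\ \tilde S_4 .
\end{equation}

The first part of the next lemma is a weighted form of the counts of decompositions in \cite{SM,Ma}. The Galois argument for the second part is that of \cite{Sc}.

\begin{lemma}\label{prod}
If $E_1\times E_2\cong A_f$, then the degree form of $H$ lies in the genus of $f$. For each class $g$ in this genus, the pairs with $E_1\times E_2\cong A_f$ and degree form $g$ have total weight $M(f)/\gamma$. Moreover, $N_G(f)$ depends only on the genus of $f$.
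\end{lemma}

\begin{proof}
Let $\mathcal O_c$ be the order of conductor $c$ in $K=\qq(\sqrt D)$. Write $E_i=\cc/\mathfrak a_i$ with $\mathfrak a_i$ an invertible $\mathcal O_{c_i}$-ideal, and put $c=\gcd(c_1,c_2)$. We use the following description from \cite[\S4]{SM} and \cite{Ka2}. The transcendental form of $E_1\times E_2$ and the degree form of $H$ both have content $c_1c_2/c^2$. Their primitive parts are the classes of $\mathfrak a_1\mathfrak a_2\mathcal O_c$ and $\mathfrak a_1^{-1}\mathfrak a_2\mathcal O_c$ in $\Cl(\mathcal O_c)$.

Thus $f$ determines $c$, and $(c_1,c_2)=(cm_1,cm_2)$ for one of the $2^{\omega(m)}$ ordered factorizations $m=m_1m_2$ into coprime factors. Fix one of them. The maps $\Cl(\mathcal O_{c_i})\to\Cl(\mathcal O_c)$ are surjective. So the image of the homomorphism
\[
\Cl(\mathcal O_{c_1})\times\Cl(\mathcal O_{c_2})\to\Cl(\mathcal O_c)^2,\qquad(\mathfrak a_1,\mathfrak a_2)\mapsto(\mathfrak a_1\mathfrak a_2,\mathfrak a_1^{-1}\mathfrak a_2),
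\]
consists of the pairs whose quotient is a square, that is, of the pairs in the same genus. Hence the degree forms are equidistributed in the genus of $f$. The total weight over $f$ is $h'(\mathcal O_{c_1})h'(\mathcal O_{c_2})/h(\mathcal O_c)$. By the class number formula for orders \cite[Theorem~7.24]{Cox}, the numerator equals $h'(\mathcal O_c)h'(\mathcal O_{cm})$. So the weight is $2h'(D)/w$, and summing over the factorizations gives $M(f)$.

By the theory of complex multiplication, for each $\mathfrak b\in\Cl(\mathcal O_{cm})$ some automorphism of $\cc$ multiplies both classes $\mathfrak a_i$ by $\mathfrak b$. It multiplies the class of $f/m$ by $\mathfrak b^2$. So the surfaces $A_g$ with $g$ in the genus of $f$ are all conjugate, and they carry the same number of curves in $\FF_G$.
\end{proof}

Let $t$ be a triple with $H$ of rank two, and put $W=\Hom(H_1(E_1,\zz),H_1(E_2,\zz))$. The transcendental lattice of $E_1\times E_2$ is $T'=H^\perp\subset W$, with quadratic form $-\det$. Its image $\bar T'$ in $V=W/2W$ is the orthogonal complement of $\bar H$.

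The lattice $H^2(A_t,\zz)$ consists of the self-adjoint endomorphisms of $H_1(A_t,\zz)$. So the computation of Proposition~\ref{NS}, with $W$ in place of $H$, describes it. A class orthogonal to $\theta$ and $\delta$ has $a=b=0$. Hence the oriented transcendental lattice of $A_t$ is
\begin{equation}\label{Tpsi}
T_\psi=\{x\in T': B(\bar x,\psi)=0\}.
\end{equation}
It equals $T'$ if $\psi\in\bar H$, and it has index two in $T'$ otherwise.

\begin{lemma}\label{nu}
Let $D'$ be the discriminant of $T'$ and let $T\subset T'$ have index at most two. The number $\nu(T,T')$ of isomorphisms $\psi$ with $T_\psi=T$ is as follows.
\begin{enumerate}
\item If $D'\equiv1\pmod8$, it is $3$ if $T$ has index two and odd content, and $1$ otherwise.
\item If $D'\equiv5\pmod8$, it is $3$ if $T=T'$, and $1$ otherwise.
\item If $D'$ is even, it is $0$ if $T$ is the set of vectors of $T'$ with even value, and $2$ otherwise.
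\end{enumerate}
\end{lemma}

\begin{proof}
The sublattice $T$ is the kernel of a linear form $\lambda$ on $\bar T'$. The vectors of $V$ which induce $\lambda$ form a coset of $\bar H$. We count the elements of determinant one in this coset.

If $D'$ is odd, then $V=\bar T'\perp\bar H$. The coset is $x+\bar H$ for some $x\in\bar T'$, and $\ker\lambda=\langle x\rangle$ when $x\neq0$. On the non-zero vectors of each of the two planes, the determinant takes the values $0,0,1$ if $D'\equiv1\pmod8$, and $1,1,1$ if $D'\equiv5\pmod8$. This gives (1) and (2).

If $D'$ is even, then $\bar H=\bar T'$ and the determinant restricts to a linear form $\lambda_0$ on this plane. For $y$ in the coset and $x\in\bar H$ we have $\det(y+x)=\det y+\lambda_0(x)+\lambda(x)$. So each of the three cosets with $\lambda\neq\lambda_0$ has two invertible elements. These are all six invertible elements of $V$, which gives (3).
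\end{proof}

\begin{proposition}\label{mass}
The triples $t$ with $A_t\cong A_f$ have total weight $\kappa M(f)$.
\end{proposition}

\begin{proof}
Put $T=T_f$. By Lemma~\ref{prod} and \eqref{Tpsi}, the total weight is
\[
\sum_{[T']}M(T')\sum_{S\subset T',\ S\cong T}\nu(S,T'),
\]
where $[T']$ runs over classes of oriented lattices and $S$ over sublattices of index at most two. An oriented embedding $T\to T'$ determines a sublattice of $T'$ and an overlattice of $T$. Each sublattice arises from $w(T)$ embeddings and each overlattice from $w(T')$ embeddings. So the total weight equals
\[
M(f)\sum_{T'\supset T}\nu(T,T')\,2^{\omega(m')-\omega(m)}\,\frac{h'(D')}{h'(D)} .
\]
Here $T'$ runs over the even overlattices of $T$ of index at most two, and $m'$ is the content of $T'$. For index two we have $D=4D'$, and
\begin{equation}\label{ratio}
h'(4D')/h'(D')=1,\ 3,\ 2\qquad\text{for}\qquad D'\equiv1\ (8),\ \ D'\equiv5\ (8),\ \ D'\text{ even}.
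\end{equation}
The overlattices of index two are the $T+\zz\frac x2$ with $x\notin2T$, $4\mid f(x)$ and $x\cdot T\subset2\zz$.

Let $m$ be odd. The term $T'=T$ contributes $1$, $3$ or $2$, according as $D\equiv1\pmod8$, $D\equiv5\pmod8$ or $D$ is even. An overlattice of index two exists if and only if $D\equiv0,4\pmod{16}$. It is then unique and has content $m$. It contributes $3$, $\frac13$ or $1$ in the three cases of \eqref{ratio}. The sum is $\kappa$.

Let $m$ be even. The term $T'=T$ contributes $0$. If $D\equiv20\pmod{32}$, there is no other term. If $D\equiv4\pmod{32}$, there are two overlattices, of odd content $m/2$, and each contributes $\frac12$. If $16\mid D$, then $D'$ is even. The overlattice contributes $1$ if its content is even, that is, if $8\mid f(x)$, and it contributes $0$ otherwise. Again the sum is $\kappa$.
\end{proof}

\subsection{Counting curves}

\begin{lemma}\label{unique}
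If $T_\psi\notin\mathscr S$, then $H$ contains at most one pair $\pm\varphi$ of special elements.
\end{lemma}

\begin{proof}
Let $\varphi\neq\pm\varphi'$ be special. Suppose first that both have degree one. Then they form a basis of $H$, whose form is $[1,0,1]$ or $[1,1,1]$. Since $\varepsilon$ vanishes on $H$, we have $\psi\in\bar T'$. In the first case $\bar T'=\bar H$, so $T_\psi=T'=[1,0,1]$. In the second case $\psi\notin\bar H$, so $T_\psi$ has index two in $[1,1,1]$ and equals $[1,0,3]$.

Suppose now that $\deg\varphi'=3$. Then $\psi=\bar\varphi'\in\bar H$, so $T_\psi=T'$ lies in the genus of $H$. If $\deg\varphi=1$, then $\varphi$ and $\varphi'$ have even product, because $\varepsilon(\varphi)=0$. So they span a lattice of discriminant $-12$ or $-8$, and $H$ is $[1,1,1]$, $[1,0,3]$ or $[1,0,2]$. If $\deg\varphi=3$, then $\frac12(\varphi\pm\varphi')$ are orthogonal elements of $H$ whose degrees add up to $3$, so $H$ is $[1,0,2]$. Each of these forms is alone in its genus.
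\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
For $f=[1,1,1]$, $[1,0,1]$, $[1,0,2]$, $[1,0,3]$, Proposition~\ref{mass} gives the total weights $\frac13$, $\frac12$, $2$, $\frac73$. In each case exactly one triple does not come from a curve, namely $(E,E,\mathrm{id})$ with $\End(E)$ of discriminant $D$. Its weight is $\frac13$, $\frac12$, $1$, $1$ respectively. The remainders are $0$, $0$, $1$, $\frac43$, and \eqref{weights} gives the statement for $f\in\mathscr S$.

Let $f\notin\mathscr S$. By Lemma~\ref{unique} and Corollary~\ref{inv}, the triples with $A_t\cong A_f$ fall into four disjoint sets. Those with an element of type (P) give no curve. Those of type (Q) give the curves in $\FF_{D_4}$, and those of type (R) give the curves in $\FF_{D_6}$. The remaining ones give the curves in $\FF_{V_4}$. By \eqref{weights} and Proposition~\ref{mass}, it suffices to show that the first three sets have weights
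\[
r_1M(f)/\gamma,\qquad uM(f)/\gamma,\qquad r_3M(f)/\gamma .
\]

For types (P) and (R) we have $\psi=\bar\varphi$, so $A_t\cong E_1\times E_2$. By Lemma~\ref{unique}, distinct pairs $\pm\varphi$ give distinct $\psi$. The two weights therefore follow from Lemma~\ref{prod}.

For type (Q), use $\varphi$ to identify $E_1$ and $E_2$ with one curve $E$. Then $\psi$ is one of the three elements of order two in $\Aut(E[2])$. Let $\mathcal O=\End(E)$ have discriminant $D'$. The lattice $T'$ is in the principal genus, so $T_\psi$ represents $1$ over $\zz_\ell$ for all odd $\ell$. We determine the genus of $T_\psi$.

\emph{Case $D'$ odd.} The ring $\bar H=\mathcal O/2\mathcal O$ has no unit of order two, so $T_\psi$ has discriminant $4D'$. If $D'\equiv5\pmod8$, its content is odd for all three $\psi$. If $D'\equiv1\pmod8$, choose a basis in which $\bar H$ is diagonal and $\bar T'$ is antidiagonal. The antidiagonal $\psi$ gives odd content, and the two triangular ones give content two. The genus of a primitive form of discriminant $D'$ or $4D'$ is determined by the odd primes. So $T_\psi$ lies in the genus of $[1,0,-D']$ if its content is odd, and in that of $2[2,1,\frac{1-D'}8]$ otherwise.

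\emph{Case $D'$ even.} Exactly one of the three $\psi$ lies in $\bar H$. So $T_\psi$ has discriminant $D'$ once and $4D'$ twice. The $2$-adic Tate module of $E$ is isomorphic to $\mathcal O\otimes\zz_2$. Complex conjugation on $\mathcal O\otimes\zz_2$ is an element of $T'\otimes\zz_2$ of value $1$, and it is congruent to the identity modulo $2$. As $\tr\psi=0$, it lies in $T_\psi\otimes\zz_2$. Hence $T_\psi$ is always in the principal genus.

We now add the weights over the whole genus of $f$. The weight of $(E,E)$ is $4/|\Aut E|^2$, there are $|\Aut E|/2$ choices for $\pm\varphi$, and each triple has only one special pair. So the discriminant $D'$ contributes $h'(D')$ times the number of relevant elements of order two.

For the genus of $[1,0,n]$, the discriminant $D'=-4n$ contributes $h(-4n)=M(f)$. If $n\equiv0,3\pmod4$, then by \eqref{ratio} the discriminant $D'=-n$ contributes the same amount. For the genus of $2[2,1,n]$, the discriminant $D'=1-8n$ contributes $2h(D')=M(f)$. No other genus occurs. The total is thus $uM(f)$. By Lemma~\ref{prod} it is shared equally among the $\gamma$ classes of the genus.
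\end{proof}

\subsection{The exceptional forms}

\begin{proposition}\label{exc}
We have $N_G(f)>0$ if and only if $\Lambda_f$ is listed for $G$ in Table~\ref{tab}.
\end{proposition}

\begin{proof}
For $G\neq V_4$ this is immediate from Theorem~\ref{count}. Let $G=V_4$. If $f$ is not admissible, then $\kappa=0$ and there are no curves. The forms in $\mathscr S$ are exceptional and have $N_{V_4}=0$. So let $f\notin\mathscr S$ be admissible. We must show that
\begin{equation}\label{zero}
\kappa\gamma=r_1+u+r_3
\end{equation}
holds exactly when $f$ is exceptional.

For a discriminant $d\equiv1\pmod8$, let $\mathfrak p$ be the class of $[2,1,\frac{1-d}8]$. If $d<-15$, this form is reduced and not ambiguous, so $\mathfrak p^2\neq1$. Thus such a $d$ has one class per genus only for $d=-7,-15$.

\emph{Case 1: $m$ even.} Here $r_1=r_3=0$, $u\leq1$, and $\kappa$ is a positive integer. So \eqref{zero} means $\kappa=\gamma=u=1$. This holds exactly for $2[1,1,2]$ and $2[2,1,2]$.

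\emph{Case 2: $m>1$ odd.} Here $r_1=u=0$. Moreover $r_3\neq0$ only if $m=3$ and $f/3$ is in the principal genus, and then $r_3=w/2$. For $w=4$ and $w=6$ we get $3[1,0,1]$ and $3[1,1,1]$, which satisfy \eqref{zero}. For $w=2$ we need $\kappa=\gamma=1$, which gives $3[1,1,2]$ and $3[1,1,4]$.

From now on $m=1$, so that $D<-4$ and $D\neq-8,-12$. We use the following four facts.
\begin{itemize}
\item[(a)] We have $r_3\leq2$, and $r_3=2$ forces $D\equiv1\pmod3$. Indeed, the pairs of value $3$ correspond to primitive forms $[3,b,c]$ of discriminant $D$, with $b$ taken modulo $6$.
\item[(b)] The principal form represents $3$ only for $D=-11$, and then $r_3=2$.
\item[(c)] If a primitive form of discriminant $D$ has two pairs of vectors of value $3$, then $D\in\{-11,-20,-32,-35\}$, and so $\gamma=1$. Indeed, the two vectors span a form $[3,b,3]$ with $|b|\leq5$.
\item[(d)] Outside the principal genus, $r_1+u=0$. On the principal genus, $r_1+u$ is $1$ for $D$ odd, $2$ for $D\equiv8,12\pmod{16}$, and $3$ for $D\equiv0,4\pmod{16}$.
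\end{itemize}

\emph{Case 3: $m=1$ and $\gamma=1$.} Suppose that $f$ is principal, and compare (b) and (d) with the values of $\kappa$. We find that \eqref{zero} holds exactly when $D\equiv1\pmod8$, or $D=-11$, or $D=-4n$ with $n\not\equiv3\pmod4$. This gives $[1,1,2]$, $[1,1,4]$, $[1,1,3]$, and the forms $[1,0,n]$ with $n\geq4$ idoneal and $n\not\equiv3\pmod 4$.

If $f$ is not principal, then \eqref{zero} reads $\kappa=r_3\in\{1,2\}$. The value $1$ forces $D=-15$ and $f=[2,1,2]$. By (c), the value $2$ forces $D=-20$ and $f=[2,2,3]$. Both forms satisfy \eqref{zero}.

\emph{Case 4: $m=1$ and $\gamma\geq2$.} By (b) and (c), each class of the genus has at most one pair of vectors of value $1$ or $3$. So $r_1+r_3\leq\gamma$, and \eqref{zero} implies $(\kappa-1)\gamma\leq u$. Since $u\leq2$, and $u\leq1$ when $\kappa=2$, this forces $\kappa=1$. Hence $D\equiv1\pmod8$, $D<-15$, and every class of the genus represents $1$ or $3$.

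Suppose that the genus is not principal. Then $\gamma=r_3=2$. The group of squares has order two, so $\mathfrak p^4=1$. The principal form therefore represents $16$ primitively, and $|D|\leq64$. By (a) we have $D\equiv1\pmod{24}$, so $D=-23$ or $-47$. These discriminants have only one genus, a contradiction.

So the genus is principal. It contains $\mathfrak p^2\neq1$, which must represent $3$ and also represents $4$ primitively. Hence $|D|\leq48$. For $D=-23,-31,-39,-47$, the pair $(\gamma,r_1+r_3)$ is $(3,3)$, $(3,1)$, $(2,2)$, $(5,3)$. So \eqref{zero} holds exactly for the genera of $[1,1,6]$ and $[1,1,10]$.
\end{proof}

\section{Kummer surfaces}\label{s3}

We return to an arbitrary algebraically closed field $k$ with $p\neq2$.

\subsection{The Picard lattice}

We write $q_L$ for the discriminant form of an even lattice $L$. We use two results of Nikulin \cite[\S1.9 and Corollary~1.13.3]{Ni}. First, an even $2$-adic lattice is determined by its rank, determinant and discriminant form. Second, an even indefinite lattice is determined by its signature and discriminant form, provided that its rank exceeds the length of its discriminant group by at least two.

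\begin{lemma}\label{kum}
Let $A$ be an abelian surface over $k$ and $X=\Km(A)$. Let $\Pi\subset\Pic(X)$ be spanned by the sixteen exceptional curves.
\begin{enumerate}
\item The orthogonal complement of $\Pi$ in $\Pic(X)$ is isometric to $\NS(A)(2)$.
\item If $\NS(A)$ embeds primitively in $U^3$ with orthogonal complement $T$, then $q_{\Pic(X)}\cong-q_{T(2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the double cover of $X$ by the blow-up of $A$ along $A[2]$. The map $\pi_*$ doubles the form on $\NS(A)$. Since $\pi_*\pi^*=2$, we have $\Pic(X)=\pi_*\NS(A)\oplus\Pi$ after inverting $2$. This proves both claims at all odd primes, including $p$.

Over $\cc$, the map $\pi_*$ identifies $H^2(A,\zz)(2)$ with the orthogonal complement of $\Pi$ in $H^2(X,\zz)$; see \cite[VIII.5]{BHPV}. Abelian varieties lift to characteristic zero \cite{NO}, and the Kummer construction works in families when $2$ is invertible. By smooth proper base change, the same identification holds over $k$ for $H^2(-,\zz_2(1))$. Likewise $H^2(A,\zz_2(1))\cong U^3\otimes\zz_2$, and $H^2(X,\zz_2(1))$ is unimodular.

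By the Kummer sequence, $\NS(A)\otimes\zz_2$ and $\Pic(X)\otimes\zz_2$ are primitive in these cohomology groups. This gives (1) at the prime $2$. It also shows that the complement of $\Pic(X)\otimes\zz_2$ is $R(2)$, where $R$ is the complement of $\NS(A)\otimes\zz_2$. The lattices $R$ and $T\otimes\zz_2$ have the same rank, determinant and discriminant form. So they are isometric, and (2) follows.
\end{proof}

\begin{corollary}\label{pic}
Let $N=\NS(A)$. Then $\Pic(\Km(A))$ is isometric to
\[
\begin{array}{ll}
U(2)\oplus E_8\oplus D_7\oplus(-4)&\text{if } N\cong(2)\oplus(-2),\\
E_8^2\oplus N(2)&\text{if $N$ has rank three},\\
\Lambda_f&\text{if } N\cong U\oplus T_f(-1).
\end{array}
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{kum} with $T=U\oplus(2)\oplus(-2)$, $T=N(-1)$ and $T=T_f$ respectively. The displayed lattices have the correct signature and have discriminant form $-q_{T(2)}$. Their ranks are at least $18$ and their discriminant groups have length at most four. So Nikulin's uniqueness theorem applies.
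\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
We first determine the lattices which occur over $k$. For $C\in\FF_G$, the rank of $\NS(JC)$ is $2+\operatorname{rk}H\in\{2,3,4,6\}$.

\emph{Ranks two and three.} Proposition~\ref{low} and Corollary~\ref{pic} give the lines of ranks $18$ and $19$, with the stated restriction on $k$. For $D_4$, note that $(4)\oplus(-4)\oplus(-4)\cong U(4)\oplus(-4)$.

\emph{Rank four.} An abelian surface isogenous to the square of an elliptic curve with imaginary quadratic endomorphism algebra is a product $E\times E'$ of elliptic curves \cite[Theorem~2]{Ka2}. Hence $\NS(JC)\cong U\oplus T_f(-1)$, where $f$ is the degree form of $\Hom(E,E')$. Corollary~\ref{transfer}, applied to the complex surface $A_f$, gives $N_G(f)>0$. By Proposition~\ref{exc} and Corollary~\ref{pic}, the Picard lattice is a listed $\Lambda_f$.

If $p>0$, then $E$ and $E'$ are ordinary and defined over $\overline\ff_p$. By Tate's theorem, $\Hom(E,E')\otimes\zz_p$ is the group of homomorphisms between their $p$-divisible groups. This group is $\zz_p^2$, and the degree is a unit times the product of the coordinates. So $\bigl(\frac Dp\bigr)=1$.

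Conversely, let $\Lambda_f$ be listed for $G$, so that $N_G(f)>0$. Write $A_f=E\times E'$ with $E$ and $E'$ defined over $\overline\qq$. If $p=0$, this surface is defined over $k$. If $p>0$ and $\bigl(\frac Dp\bigr)=1$, then by Deuring's criterion $E$ and $E'$ have ordinary reduction at a place above $p$. The group $\Hom(E,E')$ has $p$-power index in the corresponding group for the reductions, and the index is one because $p\nmid D$. In both cases there is an abelian surface over $k$ with N\'eron--Severi lattice $U\oplus T_f(-1)$. By Corollary~\ref{transfer}, it is the Jacobian of a curve in $\FF_G$.

\emph{Rank six.} Here $E_1$ and $E_2$ are supersingular. The isogeny $E_1\times E_2\to JC$ has degree prime to $p$, so $JC$ is superspecial. The Kummer surface of a superspecial abelian surface has Picard lattice $\Sigma_p$ by \cite{Og}. It remains to see when $\FF_G$ contains a superspecial curve.

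By \cite[Theorem~3.3]{IKO} there is no superspecial curve for $p=3$, and only $y^2=x^5-x$ for $p=5$. For $p\geq7$, put $e_j=1-\bigl(\frac{-j}p\bigr)$. By the same theorem, the numbers of superspecial curves in $\FF_{V_4}$, $\FF_{D_4}$ and $\FF_{D_6}$ are
\[
\tfrac{(p-1)(p-17)}{48}+\tfrac{e_1}8+\tfrac{e_2}2+\tfrac{e_3}2,\qquad
\tfrac{p-1}8-\tfrac{e_1}8-\tfrac{e_2}4-\tfrac{e_3}2,\qquad
\tfrac{p-1}6-\tfrac{e_2}2-\tfrac{e_3}3 .
\]
For $\FF_{2D_6}$ and $\FF_{\tilde S_4}$ the numbers are $e_3/2$ and $e_2/2$. The three displayed numbers are positive for $p\geq19$. For $p=7,11,13,17$ they are $(0,0,0)$, $(0,0,1)$, $(0,1,1)$, $(1,1,2)$. This gives the lines of rank $22$.

\emph{The converse.} Let $X$ be a K3 surface over $k$ whose Picard lattice is listed for $G$. By the above, there is an isometry $\Pic(\Km(JC'))\to\Pic(X)$ with $C'\in\FF_G$. Here $C'$ is a complex curve if the rank is at most $20$, and a curve over $k$ otherwise. After composing with $\pm1$ and with reflections in $(-2)$-classes, we may assume that the isometry preserves the ample cones. It then preserves the classes of smooth rational curves \cite[Chapter~8]{Hu}.

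Thus $X$ contains sixteen disjoint smooth rational curves whose sum is divisible by two in $\Pic(X)$. Take the double cover branched along them, and contract the sixteen $(-1)$-curves above them. The resulting surface $A$ has trivial canonical class, Euler number $2\cdot24-32-16=0$, and $b_2(A)\geq22-16=6$. By the classification of surfaces \cite{BM}, it is abelian.

The covering involution has only isolated fixed points, so it is $-1$ once one of them is chosen as the origin. Hence $X=\Km(A)$. Lemma~\ref{kum}(1), applied to $A$ and to $JC'$, gives $\NS(A)\cong\NS(JC')$. By Corollary~\ref{transfer}, $A\cong JC$ for some $C\in\FF_G$.
\end{proof}

\subsection{Consequences and examples}

\begin{corollary}
The complex surface $X_f$ is the Kummer surface of a genus two curve with an elliptic involution if and only if $f$ is admissible and is not equivalent to $[1,0,1]$, $[1,1,1]$, $[1,1,2]$ or $[1,1,4]$.
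\end{corollary}

\begin{proof}
Admissibility is necessary by Proposition~\ref{mass}, and the four forms appear in no line of Table~\ref{tab}. The forms $[1,0,n]$ with $n\geq2$, $2[1,1,2]$ and $2[2,1,2]$ appear for $D_4$, $2D_6$ or $\tilde S_4$. Each remaining exceptional genus contains a form representing $3$, so it appears for $D_6$.
\end{proof}

\begin{example}
For $f=[1,0,11]$ the genus consists of $f$ and $[3,\pm2,4]$. We have $M(f)=\gamma=3$, $\kappa=\frac73$, $r_1=1$ and $u=r_3=2$. So $X_f$ is the Kummer surface of exactly one curve in each of $\FF_{V_4}$, $\FF_{D_4}$ and $\FF_{D_6}$.

For $f=[1,0,n]$ with $n\geq5$ and $n\equiv1,2\pmod4$, Theorem~\ref{count} gives
\[
N_{V_4}(f)=h(-4n)\Bigl(1-\frac1\gamma-\frac{r_3}{2\gamma}\Bigr).
\]
By Proposition~\ref{exc}, this vanishes exactly when $n$ is idoneal.
\end{example}

\begin{remark}
Theorems~\ref{main} and~\ref{count} are unconditional, and one can decide in finitely many steps whether a given form is exceptional. To write down all the exceptional forms one needs the full list of idoneal numbers. Euler found $65$ of them, the largest being $1848$. There are at most two others, and none under the generalized Riemann hypothesis \cite{We,Ka3}. We have not treated characteristic two, where the Kummer construction is different and Lemma~\ref{kum} does not apply.
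\end{remark}

\end{document}
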